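# The number of n-ary quasigroups of fixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q(n,k)$ be the number of $n$-ary quasigroups of order $k$. For every fixed even $k$ we prove that $\log_2Q(n,k)=(1+o(1))(k/2)^n$, with exponentially small relative error. The asymptotics of $\log Q(n,k)$ was previously known only for $k\le4$. For odd $k$ we prove $\log_2Q(n,k)\le(1-1/k+o(1))(k/2)^n$. We also prove $\log_2Q(n,k)\ge\frac12(k/2-\varepsilon)^n$ for all odd $k\ge k_0(\varepsilon)$; the base of the best previous lower bound was less than $k/2-1$.

## 1. Introduction

Let $\Sigma=\{0,\dots,k-1\}$ and $[n]=\{1,\dots,n\}$. Logarithms are binary. Elements of $\Sigma^n$ are *cells*. A *$j$-face* is obtained by fixing $n-j$ coordinates, and a *line* is a $1$-face. An *$n$-ary quasigroup of order $k$*, or Latin hypercube, is a map $f:\Sigma^n\to\Sigma$ that is bijective on every line. We study their number $Q(n,k)$ for fixed $k$ and growing $n$.

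### Previous results

One has $Q(n,2)=2$ and $Q(n,3)=3\cdot2^n$. Potapov and Krotov [7] proved $Q(n,4)\sim3^{n+1}2^{2^n+1}$. For even $k$, replacing each cell of a quasigroup of order $k/2$ by either of the two quasigroups of order $2$ gives
$$\log Q(n,k)\ge(k/2)^n;\tag{1}$$
see Krotov, Potapov and Sokolova [5]. The main theorem of Potapov and Krotov [8] is that, for $k\ge5$ and $n\ge2$,
$$\Big(\frac{k-3}2\Big)^{n/2}\Big(\frac{k-1}2\Big)^{n/2}<\log Q(n,k)\le c_k(k-2)^n.\tag{2}$$
We know of no later improvement of this lower bound for odd $k\ge7$.

The upper bound in (2) is still the one quoted in [4]. However, a better one is implicit in the work of Linial and Luria [6], who studied fixed $n$ and growing $k$. Their permanent inequality gives $\log Q(n,k)\le k^nL(n,k)$, where
$$L(0,r)=\log r,\qquad L(n,r)=\frac1r\sum_{s=1}^rL(n-1,s).$$
This averaging multiplies the function $r-1$ by $1/2$ and the function $\binom{r-1}2$ by $1/3$. Since $r-1-\binom{r-1}2\le\log r\le r-1$, their bound is
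$$\log Q(n,k)\le k^nL(n,k)=(k-1-o(1))(k/2)^n.\tag{3}$$
We therefore regard (3) as the best previous upper bound.

### New results

Put
$$\beta=\frac k2-\frac1{2(k-1)},\qquad \sigma=\begin{cases}1&k\text{ even},\\ 1-1/k&k\text{ odd}.\end{cases}$$

**Theorem 1.** *For all $k\ge3$ and $n\ge2$,*
$$\log Q(n,k)\le\sigma\,(k/2)^n+4k^2(n+3)\,\beta^n\log k.$$
*Hence, by (1), for every even $k\ge4$,*
$$\log Q(n,k)=(k/2)^n+O_k(n\beta^n).$$
*In particular, $\log Q(n,k)\sim(k/2)^n$ if and only if $k$ is even.*

A *trade* of a quasigroup $f$ is the set of cells on which $f$ differs from some other quasigroup. As in [8], let $\operatorname{Trd}(n,k)$ be the largest number of pairwise disjoint trades of one quasigroup. It is shown there that $\log Q(n,k)\ge\operatorname{Trd}(n,k)$, and that $\operatorname{Trd}(n,k)\le(k/2)^n$ with equality for even $k$.

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there is $k_0$ such that, for all odd $k\ge k_0$ and all $n\ge1$,*
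$$\log Q(n,k)\ge\operatorname{Trd}(n,k)\ge\tfrac12\,(k/2-\varepsilon)^n.$$

Thus for large odd $k$ the base of the exponential is $k/2-o(1)$, and in particular exceeds $\lfloor k/2\rfloor$.

Problem 2 of [8] asks whether $\log Q(n,k)$ and $\operatorname{Trd}(n,k)$ have the same exponential growth rate. For even $k$, Theorem 1 shows that their ratio tends to $1$. We do not determine the exact base for a fixed odd $k\ge5$, and we do not improve the lower bounds for small odd $k$.

The proof of Theorem 1 is elementary. It uses random scanning orders, as in Radhakrishnan [9] and Linial and Luria [6], and the two-layer propagation argument of [8, Lemma 1]. The new ingredient is a prediction rule that removes the factor $k-1$ from (3).

Theorem 2 was motivated by Bohman's limit theorem for the Shannon capacity of odd cycles [1]. Its proof uses a Latin square from [8] and a decomposition theorem of Keevash.

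## 2. Proof of Theorem 1

We describe a quasigroup cell by cell, and show that on average at most about $\sigma2^{-n}$ bits per cell are needed.

### 2.1. Two counting lemmas

Fix a quasigroup $f$. For $J\subseteq[n]$, a *$J$-cube at the cell $x$* is a set
$$\{z:\ z_i\in\{x_i,t_i\}\text{ for }i\in J,\ \ z_i=x_i\text{ for }i\notin J\},\qquad t_i\ne x_i.$$
For a symbol $b\ne f(x)$, let $B_J(x,b)$ be the $J$-cube in which $t_i$ is the position of $b$ on the line through $x$ in direction $i$. We use three further terms.

- The symbol $b$ *closes* at $(x,J)$ if $f$ takes only the values $f(x)$ and $b$ on $B_J(x,b)$. The two values then alternate on this cube.
- For $|J|\ge2$, a $J$-cube $C$ at $x$ *predicts* the symbol $a$ if $f=a$ on all cells of $C\setminus\{x\}$ at even Hamming distance from $x$, and $f$ is constant on the cells of $C$ at odd distance. This condition does not involve $f(x)$.
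- The cell $x$ is *$J$-bad* if $|J|\le1$, or if some $J$-cube at $x$ predicts a symbol other than $f(x)$.

**Lemma 3.** *At most $4(k-1)2^{-|J|}k^n$ cells are $J$-bad.*

*Proof.* This is trivial for $|J|\le1$, so let $j=|J|\ge2$. For each bad $x$, choose a cube $C$ predicting some $a\ne f(x)$, and let $c$ be the value at odd distance from $x$. Assign to $x$ the $2^{j-1}-1\ge2^{j-2}$ pairs $(z,c)$ with $z\in C\setminus\{x\}$ at even distance from $x$.

For such a pair, all $j$ neighbours of $z$ in $C$ carry $c$. Hence $c\ne f(z)$ and $C=B_J(z,c)$. Moreover, $x$ is the only cell of $C$ whose value is neither $f(z)$ nor $c$. So $(z,c)$ determines $x$. There are only $(k-1)k^n$ pairs $(z,c)$ with $c\ne f(z)$, and the bound follows. ∎

**Lemma 4.** *If $J\ne\varnothing$, there are at most $\sigma k^n$ cells $x$ such that exactly one symbol closes at $(x,J)$.*

*Proof.* Only odd $k$ needs an argument. Take a line in a direction $i\in J$, and suppose that exactly one symbol closes at each of its cells. Map each cell $x$ of the line to the cell $x'$ of the line that carries this symbol. Then $B_J(x',f(x))=B_J(x,f(x'))$, so $f(x)$ closes at $(x',J)$, and $x'$ is mapped back to $x$. This is an involution without fixed points on a set of odd size, which is impossible. Hence every line in direction $i$ contains at most $k-1$ of the cells being counted. ∎

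### 2.2. The scanning order

Let $\rho=(\rho_1,\dots,\rho_n)$ be a tuple of bijections $\rho_i:\Sigma\to\{0,\dots,k-1\}$. We call $\rho_i(t)$ the *rank* of position $t$ in direction $i$. Put
$$\omega(0)=0,\qquad\omega(1)=1,\qquad\omega(s)=sn\quad(s\ge2).$$
Scan the cells in order of decreasing weight $\sum_i\omega(\rho_i(x_i))$, breaking ties lexicographically. Put
$$J(x)=\{i:\rho_i(x_i)=1\}.$$
The order has two properties.

**(O1)** The cells of any line are scanned in order of decreasing rank.

**(O2)** If $z$ agrees with $x$ outside $J(x)$, and $\rho_i(z_i)\ge2$ for some $i\in J(x)$, then $z$ precedes $x$.

Indeed, in (O2) the weight of $z$ exceeds that of $x$ by at least $2n-|J(x)|>0$.

A symbol $b$ is *viable* at $x$ if $g(x)=b$ for some quasigroup $g$ that agrees with $f$ on all cells preceding $x$. A symbol $b\ne f(x)$ is *open* at $x$ if, on each of the $n$ lines through $x$, the cell where $f=b$ comes after $x$. Clearly every viable symbol other than $f(x)$ is open.

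**Lemma 5.** *Suppose that $J=J(x)$ has at least two elements and that $b\ne f(x)$ is viable at $x$. Then:*

1. *The only viable symbols at $x$ are $f(x)$ and $b$.*
2. *The symbol $b$ closes at $(x,J)$.*
3. *If a symbol $c\ne b$ also closes at $(x,J)$, then $B_J(x,c)$ predicts $f(x)$, and all its cells other than $x$ precede $x$.*

*Proof.* For $i\in J$, exactly one cell of the line through $x$ in direction $i$ comes after $x$, namely the cell of rank $0$. It must carry every open symbol. This proves (1). It also shows that $C=B_J(x,b)$ uses the positions of ranks $0$ and $1$ in each direction of $J$.

Let $a=f(x)$, and let $g$ be a quasigroup witnessing that $b$ is viable. If $z,z'$ are neighbours in $C$, then by (O2) the other $k-2$ cells of their common line precede $x$. Hence
$$\{f(z),f(z')\}=\{g(z),g(z')\}.$$
So if the pair $(f,g)$ equals $(a,b)$ at $z$, then it equals $(b,a)$ at $z'$, and vice versa. It equals $(a,b)$ at $x$, and $C$ is connected. This proves (2).

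Finally, the position of $c$ has rank at least $2$ in every direction of $J$. By (O2), all cells of $B_J(x,c)\setminus\{x\}$ precede $x$. The values $f(x)$ and $c$ alternate on this cube, so it predicts $f(x)$. ∎

### 2.3. The code

Fix $\rho$. Call a cell $x$ *exceptional* if some symbol is open at $x$ and $x$ is $J(x)$-bad.

The codeword of $f$ begins with a list of the pairs $(x,f(x))$ for exceptional $x$. Each pair is written as a $1$ followed by $\lceil(n+1)\log k\rceil$ bits, and the list ends with a $0$. Each pair thus costs at most $(n+3)\log k$ bits.

Next, go through the nonexceptional cells $x$ in scanning order and apply the first applicable rule.

1. If only one symbol is viable at $x$, write nothing.
2. If some $J(x)$-cube at $x$ predicts a symbol, and all its cells other than $x$ precede $x$, write nothing.
3. Otherwise write one bit, stating whether $f(x)$ is the smallest viable symbol.

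A decoder that knows $f$ on the earlier cells can tell which rule applies. Under rule 1 it knows $f(x)$.

If rule 1 does not apply, then some symbol is open. Since $x$ is not exceptional, it is not $J(x)$-bad. Thus $|J(x)|\ge2$, and any prediction under rule 2 is correct. Under rule 3, exactly two symbols are viable by Lemma 5(1), so the bit determines $f(x)$.

The decoder therefore recovers $f$ and knows where the codeword ends. Hence the code is prefix-free. Lemma 5(2) and (3) also give:

**(∗)** If rule 3 is used at $x$, then $|J(x)|\ge2$, exactly one symbol closes at $(x,J(x))$, and this symbol is open.

### 2.4. The expected length

Keep $f$ fixed, and choose the $\rho_i$ independently and uniformly. Fix $x$ and $b\ne f(x)$, and let $t_i$ be the position of $b$ on the line through $x$ in direction $i$.

The pair $(\rho_i(x_i),\rho_i(t_i))$ is uniform among the $k(k-1)$ ordered pairs of distinct ranks. Half of these have the first entry larger. Exactly one pair in that half has first entry $1$. Therefore, with $\gamma=2/(k(k-1))$,
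$$\Pr\big(b\text{ is open at }x\text{ and }J(x)=J\big)=2^{-n}\mu(J),\qquad\mu(J)=\gamma^{|J|}(1-\gamma)^{n-|J|}.\tag{4}$$
Here $\mu$ is a probability distribution on the subsets of $[n]$.

For a fixed $J$, closing at $(x,J)$ and being $J$-bad do not depend on $\rho$. By (∗), (4) and Lemma 4, the expected number of uses of rule 3 is at most
$$\sum_{|J|\ge2}2^{-n}\mu(J)\,\sigma k^n\le\sigma(k/2)^n.$$
By (4) and Lemma 3, the expected number of exceptional cells is at most
$$\sum_J(k-1)2^{-n}\mu(J)\cdot4(k-1)2^{-|J|}k^n=4(k-1)^2\Big(\frac k2\Big)^n\Big(1-\frac\gamma2\Big)^n=4(k-1)^2\beta^n.$$
So for every $f$ the expected length of its codeword is at most
$$\sigma(k/2)^n+4(k-1)^2(n+3)\beta^n\log k+1\ \le\ \sigma(k/2)^n+4k^2(n+3)\beta^n\log k.$$

For each $\rho$ we have a prefix-free binary code with $Q(n,k)$ words, and its average length is at least $\log Q(n,k)$. Averaging over $\rho$ proves Theorem 1. ∎

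## 3. Proof of Theorem 2

From now on $k=2m+1$ and $P=\{0,\dots,m-1\}$. A *box* in $\Sigma^n$ is a product of $n$ two-element sets. For $p\in P$, a *$p$-box* of a quasigroup $f$ is a box on which $f$ takes only the values $2p$ and $2p+1$. Let $N(f)$ be the total number of $p$-boxes over all $p\in P$.

Each of these boxes is determined by any one of its cells, so they are pairwise disjoint. Each is a trade, since its two values can be exchanged. Hence $\operatorname{Trd}(n,k)\ge N(f)$.

The main step is the following proposition. Its point is that the constant $4$ does not depend on $d$.

**Proposition 6.** *Fix $d\ge3$. For every sufficiently large odd $k$ there is a $d$-ary quasigroup $h$ of order $k$ that has at least $(1-4/k)(k/2)^{d-1}$ $p$-boxes for each $p\in P$.*

### 3.1. Proposition 6 implies Theorem 2

For $m\ge3$, the proof of [8, Proposition 5] constructs a binary quasigroup $\psi$ of order $k$ with the following property. For all distinct $p,p'\in P$, the set $\{2p,2p+1\}\times\{2p',2p'+1\}$ is a $p''$-box of $\psi$ for some $p''\in P$.

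Given quasigroups $f$ and $g$, put $f'(x,y)=\psi(f(x),g(y))$. If $p\ne p'$, the product of a $p$-box of $f$ and a $p'$-box of $g$ is a $p''$-box of $f'$. So if $g$ has at least $\nu$ $p'$-boxes for every $p'$, then
$$N(f')\ge(m-1)\,\nu\,N(f).$$

Write $n=td+s$ with $1\le s\le d$. Start with the unary identity map, for which $N=m$ and $\nu=1$. Apply the construction $s-1$ times with $g$ the identity, and $t$ times with $g=h$. Since $m-1=(1-3/k)k/2$, we obtain
$$\operatorname{Trd}(n,k)\ge(1-3/k)^d\,(1-7/k)^{n/d}\,(k/2)^n.$$
For large $k$ we have $(1-3/k)^d\ge1/2$ and $(1-7/k)^{1/d}\ge1-8/(kd)$. Hence $\operatorname{Trd}(n,k)\ge\frac12(k/2-4/d)^n$. Taking $d\ge4/\varepsilon$ gives Theorem 2.

It remains to prove Proposition 6. Below, $d$ is fixed, $k$ is large, and implied constants depend only on $d$.

### 3.2. Removing the divisibility obstructions

Call $T\subseteq\Sigma^d$ a *bitrade* if it can be split into two halves so that every line meeting $T$ contains exactly one cell of each half. A box is a bitrade, with its two parity classes as halves. If no line meets both of two bitrades, then their union is a bitrade.

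Let $M=\{x\in\Sigma^d:\sum_ix_i\equiv0\pmod k\}$. This set meets every line exactly once.

**Lemma 7.** *There are bitrades $T_p$ $(p\in P)$, disjoint from each other and from $M$, such that:*

- **(a)** *$|T_p\cap F|\equiv2k^{j-1}\pmod{2^j}$ for every $j$-face $F$ with $j\ge1$;*
- **(b)** *$|T_p|\le8k^{d-2}$;*
- **(c)** *each line contains at most $\sqrt k$ cells of $M\cup\bigcup_pT_p$, and each $2$-face contains at most $\sqrt k$ cells of each $T_p$.*

*Proof.* Write $\chi(S)$ for the indicator function of a set $S$, or the multiplicity function of a multiset. For $I\subseteq[d]$, call $g:\Sigma^I\to\mathbb Z$ *null* if, for every $j$, its sum over each $j$-face is divisible by $2^j$. Write $g\approx g'$ if $g-g'$ is null.

Integer combinations of null functions are null, and so is every function divisible by $2^d$. A product of null functions in disjoint sets of variables is null. In particular, if $B$ is a box with parity classes $B^+$ and $B^-$, then $\chi(B)$ and $\chi(B^+)-\chi(B^-)$ are null. Hence $2\chi(B^+)$ is null.

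Choose an integer $\kappa$ with $k\kappa\equiv1\pmod{2^d}$. Condition (a) says that $\chi(T_p)\approx2\kappa\chi(\Sigma^d)$.

**Step 1: the main part of $T_p$.** Let $q$ be the largest integer with $3q\le k$ and $q\equiv1\pmod{2^dd!}$. Put $A=\{0,\dots,3q-1\}$ and $U=\Sigma\setminus A$. Then $|U|$ is even and $|U|=O(1)$. Write each $x_i\in A$ as $3u_i+v_i$, with $0\le u_i<q$ and $0\le v_i\le2$.

On $M\cap A^d$ the integer $\sum x_i$ takes at most $d$ values. So $\sum u_i \bmod q$ lies there in a set $W\subseteq\mathbb Z_q$ of size $O(1)$. Since $2(q-|W|)\ge m$, we can choose distinct pairs
$$(s_p,t_p)\in(\mathbb Z_q\setminus W)\times\{0,1\}\qquad(p\in P).$$
For $I\subseteq[d]$ define, with congruences modulo $q$,
$$C_2(I,p)=\Big\{x\in A^I:\ \sum_{i\in I}u_i\equiv s_p,\ \ \sum_{i\in I}iu_i\equiv t_p\Big\},$$
$$C_3(I,p)=\Big\{x\in C_2(I,p):\ \sum_{i\in I}i^2u_i\equiv0\Big\}.$$
We use $C_r(I,p)$ only when $|I|\ge r$.

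Since $q$ is coprime to $d!$, the relevant Vandermonde determinants are units modulo $q$. Thus in $C_r(I,p)$ any $r$ of the $u_i$ can be solved for uniquely in terms of the others. Consequently:

**(C1)** For $j\ge r$, each $j$-face of $A^I$ contains exactly $3^jq^{j-r}$ cells of $C_r(I,p)$.

The second congruence and the choice $t_p\in\{0,1\}$ give:

**(C2)** For fixed $r$ and $I$, the sets $C_r(I,p)$ are pairwise disjoint, and each line contains at most $6$ cells of their union.

Put
$$S_p=\Big\{x\in C_2([d],p):\ \sum_iv_i\not\equiv0\pmod3\Big\}.$$
A line meeting $C_2([d],p)$ meets it in three cells, one for each value of $\sum v_i \bmod 3$. So $S_p$ is a bitrade. The sets $S_p$ are disjoint from each other and, as $s_p\notin W$, from $M$. Also
$$|S_p|=2\cdot3^{d-1}q^{d-2}\le6k^{d-2}.$$

Choose an integer $\lambda$ with $3q\lambda\equiv1\pmod{2^d}$. For $j\ge2$, a $j$-face of $A^d$ contains $2\cdot3^{j-1}q^{j-2}$ cells of $S_p$, and this number is congruent to $2\lambda(3q)^j$ modulo $2^d$. Each line contains an even number of cells of $S_p$. Hence
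$$\chi(S_p)\approx2\lambda\chi(A^d).\tag{5}$$

**Step 2: a sparse description of the remaining error.** For $r\in\{2,3\}$ and $|I|\ge r$ we have
$$2^{r-1}\chi(A^I)\approx2^{r-1}\chi(C_r(I,p)).\tag{6}$$
On faces of dimension less than $r$, the factor $2^{r-1}$ gives the required divisibility. On the other faces, use (C1) and $q\equiv1\pmod{2^d}$.

By (5),
$$2\kappa\chi(\Sigma^d)-\chi(S_p)\approx2(\kappa-\lambda)\chi(A^d)+\sum_{I\subsetneq[d]}2\kappa\,\chi\big(A^I\times U^{[d]\setminus I}\big).$$
We simplify the right side using the fact that $\chi(U^{[d]\setminus I})$ is null.

- The terms with $|I|\le1$ are null and can be dropped.
- In the other terms of the sum, (6) lets us replace $A^I$ by $C_2(I,p)$.
- Since $\kappa$ and $\lambda$ are odd, $4$ divides $2(\kappa-\lambda)$. So in the first term (6) lets us replace $A^d$ by $C_3([d],p)$.

Now reduce $\kappa$ and $\kappa-\lambda$ to the range $0,\dots,2^d-1$. We obtain
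$$2\kappa\chi(\Sigma^d)\approx\chi(S_p)+2\chi(R_p),\tag{7}$$
where the multiset $R_p$ consists of $O(1)$ copies of $C_3([d],p)$ and of the sets $C_2(I,p)\times U^{[d]\setminus I}$ with $2\le|I|\le d-1$.

By (C1), (C2) and $|U|=O(1)$, we have the following bounds, counted with multiplicity.

**(R)** $|R_p|=O(k^{d-3})$. Each $2$-face contains $O(1)$ elements of each $R_p$. Each line contains $O(1)$ elements of all the $R_p$ together.

**Step 3: a bitrade that imitates a doubled cell.** We build a bitrade $\Gamma$ in a product $Y_1\times\dots\times Y_d$ of sets of size $O(1)$, together with a root cell $o$.

Take a box $B$ with $o\in B^+$. For each $w\in B^+\setminus\{o\}$ take two boxes $B_w$ and $B'_w$ containing $w$. In each of these boxes, the second element in each coordinate is new and is used nowhere else. Put
$$\Gamma_w=(B_w\cup B'_w)\setminus\{w\},\qquad\Gamma=\bigcup_{w\in B^+\setminus\{o\}}\Gamma_w.$$

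Only the lines through $w$ meet both $B_w$ and $B'_w$. Split each of the two boxes by parity, so that the neighbours of $w$ in $B_w$ and those in $B'_w$ go to opposite halves. This shows that $\Gamma_w$ is a bitrade.

Distinct cells of $B^+$ differ in at least two coordinates. Hence no line meets two of the sets $\Gamma_w$, and $\Gamma$ is a bitrade. For the same reason, *every cell of $\Gamma$ differs from $o$ in at least two coordinates.*

An *embedding at $x\in\Sigma^d$* is a tuple $\phi$ of injections $\phi_i:Y_i\to\Sigma$ with $\phi(o)=x$. Its image $\phi(\Gamma)$ is a bitrade. Since $\chi(\Gamma_w)=\chi(B_w)+\chi(B'_w)-2\chi(\{w\})$, we have
$$\chi(\phi(\Gamma))\approx-2\chi\big(\phi(B^+)\setminus\{x\}\big)\approx2\chi(\{x\}).\tag{8}$$

**Step 4: placing the copies of $\Gamma$.** We use a random greedy procedure, as is standard in design theory (compare [2]). Start with $T_p=S_p$. All counts in (c) are then $O(1)$.

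Process the *tasks* $(x,p)$ with $x\in R_p$, counted with multiplicity, in a fixed order. For the current task, call an embedding $\phi$ at $x$ *valid* if

- $\phi(\Gamma)$ avoids $M$ and all the current sets $T_{p'}$, and
- no line meets both $\phi(\Gamma)$ and the current $T_p$.

Choose a valid embedding uniformly at random and add $\phi(\Gamma)$ to $T_p$. Stop if (c) fails. Throughout, the sets $T_p$ remain bitrades, disjoint from each other and from $M$.

*While (c) holds, at least half of all embeddings at $x$ are valid.* To see this, take $\phi$ uniform among all embeddings at $x$, and fix $z\in\Gamma$ and a direction $l$. Choose $i\ne l$ with $z_i\ne o_i$, and condition on all $\phi_{i'}$ with $i'\ne i$. Then $\phi(z)$ is uniform among $k-1$ cells of one line. The line through $\phi(z)$ in direction $l$ is uniform among $k-1$ parallel lines of one $2$-face. By (c), each of the two kinds of conflict has probability at most $\sqrt k/(k-1)$. A union bound over the $O(1)$ pairs $(z,l)$ proves the assertion.

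We now bound the probability that (c) ever fails. Let $F$ be a face, and suppose that $x$ disagrees with $F$ in exactly $e$ of its fixed coordinates. Given any history, the task $(x,p)$ adds a cell to $F$ with probability at most $2|\Gamma|(k-1)^{-e}$. The cells $x$ with a given $e$ lie in $O(k^e)$ faces parallel to $F$. By (R), these probability bounds therefore sum to at most a constant $K=K(d)$ in each of two cases:

- $F$ is a line, and we sum over all tasks;
- $F$ is a $2$-face, and we sum over the tasks with one given $p$.

In either case, the probability that at least $\tau$ of these tasks add cells to $F$ is at most $K^\tau/\tau!$. Take $\tau=\lceil k^{1/3}\rceil$. Each task adds $O(1)$ cells, and there are only polynomially many choices of $F$ and $p$. So with probability $1-o(1)$, condition (c) never fails and all tasks are completed.

For such an outcome, (7) and (8) give (a). Finally, $|T_p|\le6k^{d-2}+O(k^{d-3})$, which gives (b). ∎

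### 3.3. Filling the rest with boxes

Consider $d$-uniform hypergraphs with $d+1$ vertex classes. A vertex set is *partite* if it has at most one vertex in each class. All edges will be partite, and the *type* of an edge is the class that it misses. The *degree vector* of a vertex set lists, for each type, the number of edges of that type containing the set.

Let $H$ have classes of sizes $2,\dots,2,1$, with all partite $d$-sets as edges. We use the following special case of [3, Theorem 3.2], itself a case of [2, Theorem 7.8].

**Theorem 8 (Keevash).** *Fix $d$ and let $k$ be sufficiently large. Let $G$ be a hypergraph as above, with classes of sizes between $k/3$ and $k$. Suppose that:*

- **(i)** *the degree vector of every partite set in $G$ is an integer multiple of the degree vector in $H$ of a partite set meeting the same classes;*
- **(ii)** *for every partite $(d-1)$-set and each class that it misses, all but at most $\sqrt k$ vertices of that class extend it to an edge.*

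*Then the edges of $G$ can be partitioned into copies of $H$ that respect the classes.*

In Keevash's terminology, (i) is $(H,\mathcal P)$-divisibility. Condition (ii) implies that each type has density $1-O(k^{-1/2})$, and that his typicality hypothesis holds with error $O(k^{-1/2})$.

*Proof of Proposition 6.* Take the sets $T_p$ from Lemma 7. Call a cell *free* if it lies outside $M\cup\bigcup_pT_p$. The classes of $G$ are $d$ copies of $\Sigma$, followed by $P$. Identify a face of $\Sigma^d$ with the partite set given by its fixed coordinates. The edges of $G$ are

- the free cells, and
- the sets $\ell\cup\{p\}$, where $p\in P$ and $\ell$ is a line missing $T_p$.

Condition (ii) follows from Lemma 7(c). Indeed, a partite $(d-1)$-set is either a line, or a $2$-face together with some $p$. A line has at most $\sqrt k$ non-free cells and meets at most $\sqrt k$ of the sets $T_p$. In a $2$-face, at most $\sqrt k$ lines of a given direction meet a given $T_p$.

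Condition (i) is trivial for sets meeting all of the first $d$ classes. Any other partite set is $F$ or $F\cup\{p\}$, where $F$ is a $j$-face with $j\ge1$. By Lemma 7(a),
$$a_p=2^{-j}\big(2k^{j-1}-|T_p\cap F|\big)$$
is an integer. In each of the $j$ directions of $F$, the number of lines of $F$ missing $T_p$ is
$$k^{j-1}-\tfrac12|T_p\cap F|=2^{j-1}a_p.$$
The corresponding degree in $H$ is $2^{j-1}$. So (i) holds for $F\cup\{p\}$, with multiplier $a_p$.

Since $k-1=2m$, the number of free cells of $F$ is
$$k^j-k^{j-1}-\sum_p|T_p\cap F|=2^j\sum_pa_p.$$
The corresponding degree in $H$ is $2^j$. Together with the line counts summed over $p$, this shows that (i) holds for $F$, with multiplier $\sum_pa_p$.

Theorem 8 now applies. A copy of $H$ is a box $B$ with a label $p\in P$. Its edges are the cells of $B$ and the sets $\ell\cup\{p\}$ for the lines $\ell$ meeting $B$. So we obtain a partition of the free cells into labelled boxes with the following property: for each $p$, every line meets exactly one set among $T_p$ and the boxes labelled $p$.

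Let $D_p$ be the union of $T_p$ and the boxes labelled $p$. It is a bitrade that meets every line. The sets $D_p$ and $M$ partition $\Sigma^d$. Define $h$ to be $2p$ and $2p+1$ on the two halves of $D_p$, and $k-1$ on $M$.

Then $h$ is a quasigroup, and every box labelled $p$ is a $p$-box of $h$. By Lemma 7(b), the number of these boxes is
$$2^{-d}\big(2k^{d-1}-|T_p|\big)\ge(1-4/k)(k/2)^{d-1}.$$
This proves Proposition 6, and with it Theorem 2. ∎
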